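\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
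\newcommand{\re}{\operatorname{Re}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Discriminants and Bridgeland Stability]{Discriminants and Bridgeland Stability of Slope-Stable Sheaves on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"akel\"a proved that, for divisorial Bridgeland stability conditions $\sigma_{B,\omega}$ on a smooth complex projective surface, instability of a line bundle is detected by negative effective divisors. We extend this to slope-stable sheaves $V$ of rank $r$. Instability of $V$ is detected by a morphism $E\to V$ whose kernel has rank $f$ with
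$4\omega^2f(f+r)\leq\Delta(V)$,
provided that $r=1$, or $\Delta(V)=0$, or every negative curve is a $(-1)$- or $(-2)$-curve. The bound is independent of $B$ and is attained for all $r$ and $f$. In the remaining cases we prove it with an additive error depending only on $r$ and the surface.

On an arbitrary surface we obtain the Harder--Narasimhan filtration and a numerical stability criterion for slope-stable bundles with $\Delta=0$, and for twisted ideal sheaves of fewer than $4\omega^2$ points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $X$ is a connected smooth complex projective surface. A pair $B,\omega\in\NS(X)_\R$ with $\omega$ ample determines a divisorial stability condition
\[
  \sigma_{B,\omega}=(Z_{B,\omega},\cA_{B,\omega}),
  \qquad
  Z_{B,\omega}(G)=-\int_Xe^{-(B+i\omega)}\ch(G),
\]
as constructed in \cite{Bridgeland,BriK3,AB}. We take arguments in $(0,\pi]$. A non-zero proper subobject $E\subset G$ in $\cA_{B,\omega}$ is a \emph{weak destabilizer} if $\arg Z_{B,\omega}(E)\geq\arg Z_{B,\omega}(G)$, and a \emph{strict destabilizer} if the inequality is strict. A \emph{negative curve} is an integral curve of negative self-intersection. For an object $G$ and a torsion-free sheaf $V$, put
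\[
  \Delta(G):=\ch_1(G)^2-2\ch_0(G)\ch_2(G),
  \qquad
  s(V):=\omega\cdot\Bigl(\frac{c_1(V)}{\rk V}-B\Bigr).
\]
A $\mu_\omega$-stable sheaf $V$ lies in $\cA_{B,\omega}$ if $s(V)>0$, and $V[1]$ does otherwise.

Arcara and Miles \cite[Conjecture~1]{AM} predicted that curves of negative self-intersection account for all instability of line bundles. M\"akel\"a \cite[Theorem~1.1]{Mak} proved this for effective divisors. If a line bundle $L$ with $s(L)>0$ is not stable, respectively not semistable, then some $L(-C)$ with $C^2<0$ is a weak, respectively strict, destabilizer. For $L[1]$ the same role is played by $L(C)|_C$. Mizuno and Yoshida showed that $C$ cannot always be taken integral \cite[Example~2.17]{MY}.

The main difficulty in M\"akel\"a's theorem is that a monomorphism $E\to V$ in the tilted heart can have a kernel as a map of sheaves. We call the rank of this kernel the \emph{excess} of $E$. Dually, the excess of a subobject $E\subset V[1]$ is $\rk H^0(E)$. For line bundles, destabilizers of excess zero suffice. For other sheaves they do not, and our main result says how much excess is needed. One of its alternative hypotheses is
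\begin{equation}\label{eq:K}\tag{K}
  K_X\cdot C\leq0\quad\text{for every negative curve }C\subset X.
\end{equation}
By adjunction, this means that every negative curve is a smooth rational $(-1)$- or $(-2)$-curve. It holds if $X$ has no negative curves, and if $-K_X$ is nef, for example on del Pezzo, K3 and Enriques surfaces. For an arbitrary surface, set
\[
  \nu(X):=\tfrac14\sup\sum_i\abs{C_i^2}\in[0,\infty],
\]
where the supremum is over sets of integral curves $C_i$ with negative definite intersection matrix. If $b\geq0$ and $C^2\geq-b$ for all integral curves, then $\nu(X)\leq b(\rho(X)-1)/4$.

\begin{theorem}\label{thm:main}
Let $B,\omega\in\NS(X)_\R$ with $\omega$ ample, and let $V$ be a $\mu_\omega$-stable torsion-free sheaf of rank $r$. Assume that $r=1$, or that $\Delta(V)=0$, or that $X$ satisfies \eqref{eq:K}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose $s(V)>0$. If $V$ is not $\sigma_{B,\omega}$-stable, respectively not semistable, then it has a weak, respectively strict, destabilizer whose excess $f$ satisfies
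\begin{equation}\label{eq:main}
  4\omega^2f(f+r)\leq\Delta(V).
\end{equation}
In particular, subsheaves detect both failures as soon as
\[
  \omega^2>\frac{\Delta(V)}{4(r+1)}.
\]
\item Suppose $s(V)<0$ and $V$ is locally free. If $V[1]$ is not stable, respectively not semistable, then it has a weak, respectively strict, destabilizer whose excess satisfies \eqref{eq:main}. When $\Delta(V)=0$, one can take $V(C)|_C$ for an effective divisor $C$ with $C^2<0$.
\end{enumerate}
Without any of the three assumptions, both parts hold with $\Delta(V)+r^2\nu(X)$ in place of $\Delta(V)$ in the displayed inequalities.
\end{theorem}

Inequality \eqref{eq:main} is sharp for all $r,f\geq1$. Proposition~\ref{prop:sharp} gives a sheaf with a single weak destabilizer, for which equality holds. We omit the case $s(V)=0$, in which $V[1]$ has argument $\pi$ and is automatically semistable.

The closest earlier bound is \cite[Lemma~3.1]{BHL}, which extends a result of Coskun and Huizenga on $\PP^2$ \cite[Proposition~8.3]{CH}. See also \cite[Proposition~5.6]{CLSY}. The bound of \cite{BHL} involves, up to normalization, the twisted discriminant
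\[
  \Delta(V)+r^2\abs{(\alpha^\perp)^2},
\]
where $\alpha^\perp$ is the component of $c_1(V)/r-B$ orthogonal to $\omega$. The second term is unbounded in $B$ whenever $\rho(X)>1$, so that bound does not give the Arcara--Miles statement. Theorem~\ref{thm:main} removes this term.

\begin{remark}
We expect \eqref{eq:main} to hold with no assumption, but we have not proved this. The error term $r^2\nu(X)$ remains when $r\geq2$, $\Delta(V)>0$, and $X$ contains a negative curve with $K_X\cdot C>0$. In that case the theorem says nothing if $\nu(X)=\infty$.
\end{remark}

In the first two cases of Theorem~\ref{thm:main} the destabilizers can be made explicit. For an effective divisor $C$, put
\[
  V_C:=V\cap V^{\vee\vee}(-C)\subset V^{\vee\vee}.
\]
Thus $V_C=V(-C)$ if $V$ is locally free, which is the case when $\Delta(V)=0$.

\begin{theorem}\label{thm:explicit}
Let $X$ be arbitrary, and let $V$ be $\mu_\omega$-stable with $s:=s(V)>0$. Assume that $\Delta(V)=0$, or that $V=L\otimes I_W$ for a line bundle $L$ and a finite subscheme $W$ of length $n<4\omega^2$.
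\begin{enumerate}[label=\textup{(\alph*)}]
\item Every non-zero step of the $\sigma_{B,\omega}$-Harder--Narasimhan filtration of $V$ is $V_C$ for an effective divisor $C$, possibly zero, with $\omega\cdot C<s$.
\item $V$ is not stable, respectively not semistable, if and only if $V_C$ is a weak, respectively strict, destabilizer for some non-zero effective $C$ with $\omega\cdot C<s$.
\item Every $C$ as in \textup{(b)} satisfies $C^2<0$ if $\Delta(V)=0$, and $C^2\leq(\sqrt{\omega^2+2n}-\sqrt{\omega^2})^2$ if $V=L\otimes I_W$.
\end{enumerate}
\end{theorem}

For line bundles, parts (b) and (c) recover \cite[Theorem~1.1(a)]{Mak}. The third case of Theorem~\ref{thm:main} rests on an inequality for complexes. Call a sheaf $S$ \emph{negative} if it is pure of dimension one, is supported on a union of negative curves, and has $c_1(S)^2<0$.

\begin{theorem}\label{thm:bogomolov}
Assume \eqref{eq:K}. If $G\in\cA_{B,\omega}$ is $\sigma_{B,\omega}$-stable of argument less than $\pi$, then $G$ is a negative sheaf or
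\begin{equation}\label{eq:strong-bogomolov}
  \Delta(G)\geq4\omega^2\,\rk H^0(G)\,\rk H^{-1}(G).
\end{equation}
\end{theorem}

In particular, such objects of non-zero rank satisfy $\Delta\geq0$, without the correction term of \cite[Theorem~3.5]{BMS}.

Finally, Theorem~\ref{thm:explicit} gives numerical criteria. With $\alpha:=c_1(V)/r-B$ and $s=\alpha\cdot\omega$, put, as in \cite{Mak},
\[
  \Theta_C:=(C\cdot\omega)(\omega^2-\alpha^2)+(2C\cdot\alpha-C^2)s.
\]

\begin{corollary}\label{cor:numerical}
Assume $s>0$, and let $C$ range over the non-zero effective divisors with $\omega\cdot C<s$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A $\mu_\omega$-stable sheaf with $\Delta=0$ is $\sigma_{B,\omega}$-stable if and only if $\Theta_C>0$ whenever $C^2<0$.
\item Let $n<4\omega^2$. For $W$ of length $n$, the sheaf $L\otimes I_W$ is $\sigma_{B,\omega}$-stable if and only if, for all $C$,
\[
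  \Theta_C>2s\,\ell(W\cap C)-2n\,\omega\cdot C.
\]
It is stable for every $W$ of length $n$ if and only if $\Theta_C>2n(s-\omega\cdot C)$ for all $C$.
\end{enumerate}
Semistability is characterized by the corresponding weak inequalities for $\Theta_C$.
\end{corollary}

We now outline the proof. Rescaling $\omega$ reduces Theorem~\ref{thm:main} to the case of a strictly semistable sheaf. M\"akel\"a's Lorentzian partial-sum estimate then shows that a destabilizer of excess $f$ has an image whose twisted first Chern class is a long timelike vector. The cokernel may be supported on negative curves, where the reverse triangle inequality is not available, and each case deals with this differently. In rank one, we compare the image with $V_C$. When $\Delta(V)=0$, we pass to finite covers on which $V$ is filtered by line bundles of almost equal class and on which negative curves stay integral. Under \eqref{eq:K}, we remove negative Jordan--H\"older factors without increasing the discriminant.

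Section~\ref{sec:functional} sets up the phase functionals, and Section~\ref{sec:wall} contains the reduction to a wall. The three cases occupy Sections~\ref{sec:rank-one}--\ref{sec:K}. We assemble the proof of Theorem~\ref{thm:main} in Section~\ref{sec:chambers}. Section~\ref{sec:consequences} contains the numerical criteria and the sharpness examples.

\section{Phase functionals and timelike classes}\label{sec:functional}

\subsection{Conventions}

We drop the subscripts $B,\omega$ when they are fixed, and write $\ch^B=e^{-B}\ch$. Let $\cT\subset\Coh(X)$ be generated under extensions by torsion sheaves and $\mu_\omega$-semistable sheaves with $s>0$. Let $\cF$ be generated by $\mu_\omega$-semistable torsion-free sheaves with $s\leq0$. The heart $\cA$ consists of the complexes $G$ with $H^{-1}(G)\in\cF$, $H^0(G)\in\cT$, and no other cohomology. An exact sequence of sheaves in $\cT$ is exact in $\cA$. The stability conditions $\sigma_t:=\sigma_{B,t\omega}$, for $t>0$, all have heart $\cA$.

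We use the following standard results.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item The $\sigma_{B,\omega}$ form a continuous family of stability conditions with the support property: the norm of the numerical class of a semistable object $G$ is at most a constant times $\abs{Z(G)}$ \cite[Section~6]{MS}. Stability is open and semistability is closed. The semistable objects of a given argument form an abelian category of finite length.
\item A $\mu_\omega$-semistable torsion-free sheaf has $\Delta\geq0$ \cite[Theorem~5.1]{GKP}.
\item Let $B,\omega$ be rational, and let $G\in\cA$ be $\sigma_t$-semistable for all $t\gg0$. Then $G$ is a torsion sheaf, or a $\mu_\omega$-semistable torsion-free sheaf, or $H^{-1}(G)$ is $\mu_\omega$-semistable and $H^0(G)$ has finite length \cite[Lemma~6.18]{MS}.
\end{enumerate}

\subsection{The functional attached to an argument}

Fix $\theta\in(0,\pi)$ and set
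\[
  e:=\frac{\omega}{\sqrt{\omega^2}},\qquad
  \tau:=\sqrt{\omega^2}\cot\theta,\qquad
  a:=\sqrt{\omega^2+\tau^2}.
\]
Thus $a^2\geq\omega^2$ and $\abs\tau<a$. Define $c(G)$ and $d(G)$ by
\[
  \ch^{B-\omega\cot\theta}(G)=(\rk G,c(G),d(G)),
\]
and put
\[
  \Lambda(G):=\cot\theta\,\im Z(G)-\re Z(G)=d(G)-\tfrac12a^2\rk G.
\]
For $0\neq G\in\cA$, the sign of $\Lambda(G)$ is that of $\arg Z(G)-\theta$. This is the functional of \cite[Section~3]{Mak}, except that $\theta$ is now arbitrary. Since twisting does not change $\Delta$, we have
\begin{align}
  \Delta(G)&=c(G)^2-a^2(\rk G)^2-2\rk(G)\Lambda(G),\label{eq:Delta}\\
  e\cdot c(G)&=\tau\rk G+\im Z(G)/\sqrt{\omega^2}.\label{eq:time}
\end{align}

For $G\in\cA$, let
\[
  h(G):=\max\{\Lambda(E):E\subset G\text{ in }\cA\},
\]
and call $E$ a \emph{maximizer} if $\Lambda(E)=h(G)$. For any two subobjects,
\[
  \Lambda(E')=\Lambda(E)-\Lambda\bigl(E/(E\cap E')\bigr)+\Lambda\bigl((E+E')/E\bigr).
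\]
Hence $E$ is a maximizer if its Harder--Narasimhan factors have arguments at least $\theta$ and those of $G/E$ have arguments at most $\theta$. In particular, the maximum is attained at a Harder--Narasimhan step. That step is the only maximizer if no factor of $G$ has argument $\theta$. Taking intersections and images shows that $h$ is subadditive in short exact sequences.

\subsection{The Lorentzian estimate}

The intersection form has signature $(1,\rho(X)-1)$. For $m\geq0$, put
\[
  \cH(m):=\{x\in\NS(X)_\R:x^2\geq m^2,\ e\cdot x\geq0\}.
\]
If $x\in\cH(m)$ and $x'\in\cH(m')$, the reverse Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:reverse}
  x\cdot x'\geq mm',\qquad x+x'\in\cH(m+m').
\end{equation}
Note also that $x^2\geq m^2$ and $e\cdot x>-m$ imply $x\in\cH(m)$ and $e\cdot x\geq m$.

The next lemma is the past case of M\"akel\"a's partial-sum estimate \cite[Section~4]{Mak}, with signs reversed. We include a short version of his argument.

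\begin{lemma}\label{lem:lorentz}
Let $x_1,\dots,x_k\in\NS(X)_\R$ and $n_1,\dots,n_k>0$. Suppose that
\[
  -a<e\cdot x_1\leq\dots\leq e\cdot x_k,
  \qquad
  \sum_{i\leq j}n_i(x_i^2-a^2)\geq0\quad(1\leq j\leq k).
\]
Then $\sum n_ix_i\in\cH(a\sum n_i)$.
\end{lemma}

\begin{proof}
Write $x_i=t_ie+\xi_i$ with $\xi_i\in e^\perp$, and let $\norm{\xi}=\sqrt{-\xi^2}$ on $e^\perp$. Since $x_1^2\geq a^2$, all $t_i$ are at least $a$. Put $\rho_i=\sqrt{t_i^2-a^2}$, so that $\norm{\xi_i}^2=\rho_i^2-(x_i^2-a^2)$. For $\eps>0$, the inequality of arithmetic and geometric means gives
\[
  \norm{\xi_i}\leq\rho_i+\eps-\frac{x_i^2-a^2}{2(\rho_i+\eps)}.
\]
The weights $1/(\rho_i+\eps)$ are positive and non-increasing. Abel summation, followed by $\eps\to0$, yields $\sum n_i\norm{\xi_i}\leq\sum n_i\rho_i$. Therefore
\[
  \Bigl(\sum n_it_i\Bigr)^2
  \geq\Bigl(a\sum n_i\Bigr)^2+\Bigl(\sum n_i\rho_i\Bigr)^2
  \geq\Bigl(a\sum n_i\Bigr)^2+\Bigl\lVert\sum n_i\xi_i\Bigr\rVert^2,
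\]
where the first step is the triangle inequality for the plane vectors $n_i(a,\rho_i)$.
\end{proof}

\begin{lemma}\label{lem:cohomology}
Let $G\in\cA$, let $M=H^0(G)_\tf$ be the torsion-free quotient of $H^0(G)$, and let $F=H^{-1}(G)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Lambda\geq0$ on all quotients of $G$ in $\cA$, then $c(M)\in\cH(a\rk M)$.
\item If $\Lambda\leq0$ on all subobjects of $G$ in $\cA$, then $-c(F)\in\cH(a\rk F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), list the slope Harder--Narasimhan factors $M_i$ of $M$ by increasing slope, and put $n_i=\rk M_i$ and $x_i=c(M_i)/n_i$. By \eqref{eq:time}, the numbers $e\cdot x_i$ increase and exceed $\tau>-a$. By (S2) and \eqref{eq:Delta}, we have $n_i(x_i^2-a^2)\geq2\Lambda(M_i)$. The quotient of $M$ with factors $M_1,\dots,M_j$ is a quotient of $G$ in $\cA$, since the kernel of the surjection from $H^0(G)$ lies in $\cT$. Thus $\sum_{i\leq j}\Lambda(M_i)\geq0$, and Lemma~\ref{lem:lorentz} applies.

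For (b), list the factors $F_i$ of $F$ by decreasing slope, and take $n_i=\rk F_i$ and $x_i=-c(F_i)/n_i$. The numbers $e\cdot x_i$ increase and are at least $-\tau>-a$. If $F'\subset F$ has factors $F_1,\dots,F_j$, then $F'[1]\subset F[1]\subset G$ in $\cA$, so $\Lambda(F')\geq0$. We conclude as before.
\end{proof}

Let $V\in\cT$ be torsion-free and $0\neq E\subset V$ in $\cA$. The long exact cohomology sequence shows that $E$ is a sheaf and gives
\begin{equation}\label{eq:image}
  0\longrightarrow F\longrightarrow E\longrightarrow I\longrightarrow0,
\end{equation}
where $F=H^{-1}(V/E)\in\cF$ and $I\subset V$ is the sheaf image. So $E$ is torsion-free, $0\neq I\in\cT$, and the excess of $E$ is $f=\rk F$.

\begin{lemma}\label{lem:image}
If $E$ is a non-zero maximizer in $V$, then $c(I)\in\cH\bigl((\rk I+2f)a\bigr)$.
\end{lemma}

\begin{proof}
By maximality, Lemma~\ref{lem:cohomology}(a) applies to $E$, and Lemma~\ref{lem:cohomology}(b) applies to $V/E$. Now use $c(I)=c(E)-c(F)$ and \eqref{eq:reverse}.
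\end{proof}

\section{Reduction to a wall}\label{sec:wall}

In this section $V$ is $\mu_\omega$-stable with $s(V)>0$. On non-zero torsion-free sheaves in $\cT$, the $\sigma_t$-argument is a strictly increasing function of
\[
  \beta_t(E):=\frac{\ch_2^B(E)}{\omega\cdot\ch_1^B(E)}-\frac{t^2\omega^2}{2s(E)}.
\]
The following two facts are familiar for rational classes. We prove them for real classes.

\begin{lemma}\label{lem:monotone}
If $E$ is a weak destabilizer of $V$ for $\sigma_{t_0}$, then $s(E)<s(V)$, and $E$ is a strict destabilizer for every $\sigma_t$ with $t<t_0$.
\end{lemma}

\begin{proof}
In \eqref{eq:image} we have $s(I)\leq s(V)$, and $s(F)\leq0$ if $F\neq0$. By slope stability, $s(E)<s(V)$ unless $E$ is a subsheaf of finite colength. Such a proper subsheaf has $\beta_{t_0}(E)<\beta_{t_0}(V)$, so this is excluded. Hence $\beta_t(E)-\beta_t(V)$ is a strictly decreasing affine function of $t^2$.
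\end{proof}

\begin{lemma}\label{lem:wall}
If $V$ is not $\sigma_1$-stable, then for some $t_0\geq1$ it is $\sigma_{t_0}$-semistable but not $\sigma_{t_0}$-stable.
\end{lemma}

\begin{proof}
We first show that the weak destabilizers $E$ for $\sigma_1$ have finitely many numerical classes. The first Harder--Narasimhan factor of $V$ is a torsion-free sheaf in $\cT$, so its argument $\theta^+$ is less than $\pi$. The central charges $z_j$ of the Harder--Narasimhan factors of $E$ satisfy
\[
  \sum\im z_j\leq\im Z(V),\qquad
  \re z_j\geq\cot\theta^+\,\im z_j,
\]
and $\sum\re z_j\leq\cot(\arg Z(V))\sum\im z_j$. Thus $\sum\abs{z_j}$ is bounded independently of $E$, and the support property gives the claim.

For each of these classes, $\beta_t(E)=\beta_t(V)$ has a unique solution $t_E\geq1$. Let $t_0$ be the largest one. By Lemma~\ref{lem:monotone}, a strict destabilizer for $\sigma_{t_0}$ would belong to one of the classes and have $t_E>t_0$. So $V$ is $\sigma_{t_0}$-semistable, and it is not stable.
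\end{proof}

\section{Sheaves of rank one}\label{sec:rank-one}

Let $V=L\otimes I_W$ with $\ell(W)=n$ and $s=s(V)>0$. Then $\Delta(V)=2n$. The sheaf $V_C$ has colength $n-\ell(W\cap C)$ in $L(-C)$, and it is a subobject of $V$ in $\cA$ exactly when $\omega\cdot C<s$. Every non-zero subsheaf of $V$ has finite colength in some $V_C$. With $\Gamma=c(V)$, we have
\begin{equation}\label{eq:LambdaVC}
  \Lambda(V_C)=\tfrac12\bigl((\Gamma-C)^2-a^2\bigr)-n+\ell(W\cap C).
\end{equation}

\begin{proposition}\label{prop:rank-one}
Let $E\subset V$ be a non-zero subobject of largest possible argument. Then its excess $f$ satisfies $4\omega^2f(f+1)\leq2n$.
\end{proposition}

\begin{proof}
Take $\theta=\arg Z(E)$, so that $h(V)=0=\Lambda(E)$. The image $I\in\cT$ has finite colength in some $V_C$, and so $\omega\cdot C<s$. By Lemma~\ref{lem:image}, $(\Gamma-C)^2\geq(2f+1)^2a^2$. Hence
\[
  0\geq2\Lambda(V_C)\geq4a^2f(f+1)-2n.\qedhere
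\]
\end{proof}

The later Harder--Narasimhan steps need a second argument.

\begin{proposition}\label{prop:rank-one-HN}
Assume $n<4\omega^2$. Let $0=E_0\subset E_1\subset\dots\subset E_m=V$ be a filtration in $\cA$ with stable factors of non-increasing argument. Then each $E_k$ with $k\geq1$ equals $V_C$ for some effective $C$ with $\omega\cdot C<s$.
\end{proposition}

\begin{proof}
We use induction on $k$. Put $G=E_k/E_{k-1}$ and $\theta=\arg Z(G)$. We have $\theta\leq\arg Z(E_1)<\pi$, and both $E_{k-1}$ and $E_k$ are maximizers. It suffices to show that the excess $f$ of $E_k$ is zero. Indeed, $E_k$ then has finite colength in a sheaf of the required form, and maximality forces equality.

For $k=1$, this follows from Proposition~\ref{prop:rank-one}. Let $k\geq2$, write $E_{k-1}=V_C$, and suppose $f\geq1$. The object $G$ is a subobject of the torsion sheaf $R=V/V_C$, whose associated divisor is $C$. So $G$ is a sheaf, and there is an exact sequence
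\[
  0\longrightarrow F\longrightarrow G\longrightarrow R,
  \qquad F=H^{-1}(V/E_k).
\]
Both $F$ and $G$ have rank $f$. The map $F\to G_\tf$ is injective, and its cokernel is a subquotient of $R$. The divisor $D$ of this cokernel therefore satisfies $0\leq D\leq C$. Lemma~\ref{lem:cohomology}, applied to $G$ and $V/E_k$, gives
\[
  D\equiv c(G_\tf)-c(F)\in\cH(2fa).
\]
Also $\Gamma-C\in\cH(a)$ by Lemma~\ref{lem:image}. The sheaf $V_{C-D}$ is a subobject of $V$, and \eqref{eq:LambdaVC} and \eqref{eq:reverse} yield
\[
  \Lambda(V_{C-D})-\Lambda(V_C)
  \geq(\Gamma-C)\cdot D+\tfrac12D^2-n
  \geq2a^2f(f+1)-n>0.
\]
This contradicts the maximality of $V_C$.
\end{proof}

Refining the Harder--Narasimhan filtration by Jordan--H\"older filtrations gives Theorem~\ref{thm:explicit}(a) in rank one. Part (b) follows by taking the subobject $E_1$.

\section{Sheaves with vanishing discriminant}\label{sec:flat}

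Let $V$ be $\mu_\omega$-stable of rank $r\geq2$, with $\Delta(V)=0$ and $s=s(V)>0$. Applying (S2) to $V^{\vee\vee}$ shows that $V$ is locally free.

\subsection{Covers that almost split the bundle}

Let $\pi:Y\to X$ be a finite morphism of degree $\delta$ from a connected smooth projective surface. On $\NS(Y)_\R$, put
\[
  (y,y'):=\frac{y\cdot y'}{\delta},\qquad
  \norm y^2:=2(y,\pi^*e)^2-(y,y).
\]
By the Hodge index theorem this is a Euclidean norm, and $\abs{(y,y')}\leq\norm y\norm{y'}$.

\begin{lemma}\label{lem:cover}
For every $\eta>0$, there is such a morphism with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The divisor $\pi^*C$ is integral for every negative curve $C\subset X$.
\item The bundle $\pi^*V$ has a filtration with line bundle factors $L_1,\dots,L_r$ such that $u_i:=c_1(L_i)-\pi^*c_1(V)/r$ satisfies $\norm{u_i}<\eta$.
\end{enumerate}
\end{lemma}

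\begin{proof}
By \cite{UY}, $V$ has a Hermitian--Einstein metric. Since $\Delta(V)=0$, this metric is projectively flat \cite[Theorem~IV.4.7]{Kob}. The bundle of complete flags $g:P\to X$ is therefore flat with structure group $\mathrm{PU}(r)$. Let $m$ be its relative dimension, let $L_i$ be the tautological factors of $g^*V$, and put
\[
  \xi=-K_{P/X},\qquad
  u_i=c_1(L_i)-\frac{g^*c_1(V)}r=\frac1r\sum_jc_1(L_i\otimes L_j^{-1}).
\]
The bundles $K_{P/X}^{-1}$ and $L_i\otimes L_j^{-1}$ come from $\mathrm{PU}(r)$-equivariant line bundles on the flag manifold. Their invariant Chern forms glue to forms on $P$ which, in flat local trivializations, are pulled back from the fibre. Consequently $\xi^mu_i=0$ in real cohomology. For the same reason, if $A$ is an ample divisor on $X$, then $\xi_\eps=\xi+\eps g^*A$ is ample for every rational $\eps>0$.

Choose $k$ such that $k\xi_\eps$ is twice a very ample divisor, and let $Y$ be a very general intersection of $m$ members of $\abs{k\xi_\eps}$. It is smooth and connected. Containing a given positive-dimensional subvariety imposes at least three conditions on this linear system, while the fibres of $g$ form a two-dimensional family. So the $m$ hypersurfaces successively cut every fibre properly, and $\pi=g|_Y$ is finite. There are countably many negative curves $C$, and each $g^{-1}(C)$ is integral of dimension $m+1$. Bertini's theorem gives (i).

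We have $\delta=k^mv$, where $v>0$ is the degree of $\xi^m$ on a fibre. On $Y$,
\[
  (u_i,u_i)=\frac{\xi_\eps^m\,u_i^2}{v},\qquad
  (u_i,\pi^*e)=\frac{\xi_\eps^m\,u_i\,g^*e}{v}.
\]
Both tend to zero with $\eps$, which gives (ii).
\end{proof}

\subsection{Descent of the maximum}

Fix $\theta$ and put $\Gamma=c(V)/r$. By \eqref{eq:Delta},
\begin{equation}\label{eq:Lambda-flat}
  \Lambda(V(-C))=\tfrac r2\bigl((\Gamma-C)^2-a^2\bigr).
\end{equation}
The effective divisors with $\omega\cdot C<s$ fall into finitely many numerical classes.

\begin{proposition}\label{prop:flat}
The number $h(V)$ is the maximum of $0$ and the numbers $\Lambda(V(-C))$, where $C$ is effective, possibly zero, and $\omega\cdot C<s$.
\end{proposition}

\begin{proof}
Call this maximum $r\lambda$. Clearly $h(V)\geq r\lambda$. Take $\pi$ as in Lemma~\ref{lem:cover} with $\eta$ small, and on $Y$ use the parameters $(\pi^*B,\pi^*\omega)$ and the same $\theta$. The $L_i$ then lie in the tilted heart. The morphism $\pi$ is flat, and finite pullback preserves slope semistability in characteristic zero \cite[Lemma~3.2.2]{HL}. The proof of this by Galois descent applies to real ample classes. So $\pi^*$ is exact on the tilted hearts. It multiplies $\Lambda$ by $\delta$, whence
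\[
  \delta\,h(V)\leq h(\pi^*V)\leq\sum_ih(L_i).
\]
It suffices to show that $h(L_i)/\delta\leq\lambda+O(\eta)$, with an implied constant independent of $\pi$.

We may assume $h(L_i)>0$. By Proposition~\ref{prop:rank-one-HN} on $Y$, with $n=0$, the maximum is attained at $L_i(-D)$ for an effective divisor $D\subset Y$. Put
\[
  x=c(L_i(-D))=\pi^*\Gamma+u_i-D.
\]
Then $2h(L_i)/\delta=(x,x)-a^2$. By Lemma~\ref{lem:image} and effectivity of $D$, we have $a\leq(x,\pi^*e)\leq e\cdot\Gamma+\eta$. Since $(x,x)>0$, this bounds $\norm x$. Thus $y=\pi^*\Gamma-D$ satisfies
\[
  (y,y)\geq(x,x)-O(\eta),\qquad(y,\pi^*e)\geq a-\eta.
\]
Let $\bar y=\pi_*y/\delta$. The class $y-\pi^*\bar y$ is orthogonal to $\pi^*\NS(X)_\R$, and so has non-positive square. Hence $\bar y^2\geq(y,y)$ and $e\cdot\bar y\geq a-\eta$. In particular $\bar y\in\cH(0)$ for small $\eta$.

By Lemma~\ref{lem:cover}(i), we can write $D=\pi^*C+D'$, where $C$ and $D'$ are effective divisors with integer coefficients and no component of $D'$ lies over a negative curve. Then $\pi_*D'$ is nef, and $\Gamma-C=\bar y+\pi_*D'/\delta$. It follows that
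\[
  (\Gamma-C)^2\geq\bar y^2,\qquad e\cdot(\Gamma-C)\geq a-\eta>\tau.
\]
By \eqref{eq:time}, the second inequality says that $\omega\cdot C<s$. So \eqref{eq:Lambda-flat} gives $(x,x)-a^2\leq2\lambda+O(\eta)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Parts (a) and (b) in rank one were proved in Section~\ref{sec:rank-one}. Let $r\geq2$ and $\Delta(V)=0$. Each non-zero Harder--Narasimhan step is the unique maximizer for a suitable $\theta$, and then $h(V)>0$. By Proposition~\ref{prop:flat}, that step is some $V(-C)$. This proves (a) and the strict half of (b).

Suppose that no $V(-C)$ is a weak destabilizer for $\sigma_1$. Only finitely many classes $C$ occur, so the same holds for $\sigma_t$ with $t$ slightly less than $1$. Then $V$ is $\sigma_t$-semistable by the strict half. By Lemma~\ref{lem:monotone}, it has no weak destabilizer for $\sigma_1$. This proves (b).

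For (c), we treat both cases together and put $n=0$ if $\Delta(V)=0$. Take $\theta=\arg Z(V)$ and $\Gamma=c(V)/r$, so that $\Gamma^2=a^2+2n$. Since $\Lambda(V_C)\geq0$, formulas \eqref{eq:LambdaVC} and \eqref{eq:Lambda-flat} give $(\Gamma-C)^2\geq a^2$. Moreover $e\cdot(\Gamma-C)>\tau$, so $\Gamma-C\in\cH(a)$. Suppose $C^2\geq0$. Then $(\Gamma-C)\cdot C>0$, so $\Gamma^2>a^2$ and $n>0$. By \eqref{eq:reverse},
\[
  \sqrt{C^2}\leq\sqrt{a^2+2n}-a\leq\sqrt{\omega^2+2n}-\sqrt{\omega^2}.\qedhere
\]
\end{proof}

\section{A Bogomolov inequality for complexes}\label{sec:K}

In this section $X$ satisfies \eqref{eq:K}, and $K$ denotes the canonical bundle. Let $\langle\ ,\ \rangle$ be the symmetric bilinear form with $\langle G,G\rangle=\Delta(G)$. For a torsion sheaf $T$, Riemann--Roch gives
\begin{equation}\label{eq:RR}
\begin{aligned}
  \chi(G,G)&=(\rk G)^2\chi(\cO_X)-\Delta(G),\\
  \chi(G,T)+\chi(T,G)&=-2\langle G,T\rangle.
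\end{aligned}
\end{equation}
Let $G\in\cA$. Since $T\otimes K^{\pm1}\in\cA$, Serre duality shows that $\Ext^i(G,T)$ and $\Ext^i(T,G)$ vanish unless $0\leq i\leq2$, and that
\begin{equation}\label{eq:Serre}
  \ext^2(T,G)=\hom(G,T\otimes K),\qquad
  \ext^2(G,T)=\hom(T\otimes K^{-1},G).
\end{equation}

\subsection{Negative stable sheaves}

Fix $\theta\in(0,\pi)$. Let $\cP$ be the category of semistable objects of argument $\theta$. Let $\cP_0\subset\cP$ be the Serre subcategory of objects whose stable factors are all negative sheaves. Every $T\in\cP_0$ is a pure $\cO_D$-module for some effective divisor $D$ supported on negative curves.

Let $\Pic^0(D)$ be the group of line bundles of degree zero on each integral component of $D$. It is a quotient of $H^1(\cO_D)$ by the exponential sequence \cite[Section~II.2]{BHPV}, and hence is divisible. Tensoring by $M\in\Pic(D)$ preserves $\ch_1(T)$ and adds to $\ch_2(T)$ the degree of $M$ on the cycle of $T$. By \eqref{eq:K}, we may write
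\[
  K|_D\cong N_0(-\mathfrak d),\qquad N_0\in\Pic^0(D),
\]
where $\mathfrak d$ is an effective Cartier divisor on $D$ supported at smooth points of $D_{\mathrm{red}}$. This gives inclusions of finite colength
\[
  T\otimes K\subset T\otimes N_0,\qquad
  T\otimes N_0^{-1}\subset T\otimes K^{-1}.
\]
A sheaf of finite length has no non-zero map to an object $G\in\cP$. Therefore
\begin{equation}\label{eq:injections}
\begin{aligned}
  \Hom(G,T\otimes K)&\hookrightarrow\Hom(G,T\otimes N_0),\\
  \Hom(T\otimes K^{-1},G)&\hookrightarrow\Hom(T\otimes N_0^{-1},G).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:rigid}
If $S\in\cP_0$ is stable and is an $\cO_D$-module, then $S\otimes N\cong S$ for all $N\in\Pic^0(D)$. Consequently, $T\otimes N\in\cP_0$ for every $\cO_D$-module $T\in\cP_0$.
\end{lemma}

\begin{proof}
Let $M\in\Pic(D)$ have non-positive degree on every component, and let $I$ be the sheaf image of a non-zero map $S\to S\otimes M$. Then
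\[
  0\leq\Lambda(I)\leq\Lambda(I\otimes M^{-1})\leq0.
\]
By stability, equality on the left makes the map injective, and equality on the right makes it surjective.

Now $\chi(S,S\otimes N)=-c_1(S)^2>0$. So one of $\Hom(S,S\otimes N)$ and $\Hom(S,S\otimes N^{-1}\otimes K)$ is non-zero, and $S\otimes N$ is isomorphic to $S$ or to $S\otimes K$. The stabilizer of $S$ thus has index at most two in the divisible group $\Pic^0(D)$, and so is the whole group.
\end{proof}

\begin{lemma}\label{lem:pairing}
If $S\in\cP_0$ is stable and $G\in\cP$, then
\[
  -2\langle G,S\rangle\leq\abs{c_1(S)^2}\bigl(\hom(G,S)+\hom(S,G)\bigr).
\]
\end{lemma}

\begin{proof}
Equations \eqref{eq:RR}--\eqref{eq:injections} and Lemma~\ref{lem:rigid} give the inequality with coefficient $2$. It remains to show that both $\Ext^2$ groups vanish when $c_1(S)^2=-1$. In that case $K\cdot c_1(S)$ is odd, hence negative, so
\[
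  S\otimes K\subsetneq S\subsetneq S\otimes K^{-1}.
\]
A non-zero map $G\to S$ is an epimorphism in $\cA$, so it cannot factor through $S\otimes K$. A non-zero map $S\otimes K^{-1}\to G$ restricts to a monomorphism on $S$. Its kernel in $\cA$ then embeds in a sheaf of finite length, so it has finite length, and it vanishes by purity. This contradicts the semistability of $G$, because $\Lambda(S\otimes K^{-1})>0$.
\end{proof}

\subsection{Removing negative factors}

Write $p(G)=\rk H^0(G)$ and $q(G)=\rk H^{-1}(G)$. Both are subadditive in short exact sequences in $\cA$. The reduction in the next proof is modelled on the passage to minimal classes on K3 surfaces \cite[Section~6]{BM}.

\begin{proposition}\label{prop:JH}
Let $G\in\cP$ have stable factors $G_i$. Suppose that $G$ has no non-zero subobject in $\cP_0$, and that every $G_i\notin\cP_0$ satisfies \eqref{eq:strong-bogomolov}. Then
\[
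  \Delta(G)\geq4\omega^2pq,
  \qquad\text{where }p=\sum p(G_i),\quad q=\sum q(G_i).
\]
\end{proposition}

\begin{proof}
We use induction on the number of factors. Suppose first that $\langle G,S\rangle<0$ for some factor $S\in\cP_0$. Put $k=\hom(G,S)$. Since $\Hom(S,G)=0$, Lemma~\ref{lem:pairing} gives $0<-2\langle G,S\rangle\leq k\abs{c_1(S)^2}$. The evaluation map $G\to S^{\oplus k}$ is an epimorphism in $\cP$. Its kernel $G'$ satisfies the hypotheses with the same $p$ and $q$, and
\[
  \Delta(G')=\Delta(G)-2k\langle G,S\rangle+k^2c_1(S)^2\leq\Delta(G).
\]
So the result follows by induction.

Now suppose $\langle G,S\rangle\geq0$ for all factors $S\in\cP_0$. As $\rk S=d(S)=0$, pairing with $S$ is the same as intersecting $c(-)$ with $c(S)$. Write $c(G)=x+y$, where $y$ is the sum of the $c(G_i)$ with $G_i\in\cP_0$, and $x$ is the sum of the others. Then $c(G)\cdot y\geq0$. Lemma~\ref{lem:pairing} also gives $x\cdot y\geq0$, since non-isomorphic stable objects of $\cP$ have no non-zero maps between them. Hence
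\[
  c(G)^2=x^2+x\cdot y+c(G)\cdot y\geq x^2.
\]
Consider the seminorm $\Phi$ on $\R^2$ defined by
\[
  \Phi(u,v)^2=\omega^2(u+v)^2+\tau^2(u-v)^2=4\omega^2uv+a^2(u-v)^2.
\]
For $G_i\notin\cP_0$, equations \eqref{eq:strong-bogomolov} and \eqref{eq:Delta} give $c(G_i)^2\geq\Phi(p(G_i),q(G_i))^2$. By \eqref{eq:time}, $e\cdot c(G_i)>-a\abs{\rk G_i}$. So $c(G_i)\in\cH\bigl(\Phi(p(G_i),q(G_i))\bigr)$. By \eqref{eq:reverse} and the triangle inequality for $\Phi$, we get $x^2\geq\Phi(p,q)^2$. Since $\rk G=p-q$,
\[
  \Delta(G)=c(G)^2-a^2(p-q)^2\geq4\omega^2pq.\qedhere
\]
\end{proof}

To remove negative subobjects we use a variant of Mukai's lemma \cite[Section~2]{Muk}.

\begin{lemma}\label{lem:mukai}
Let $0\to T\to G\to G'\to0$ be exact in $\cA$, with $T$ a torsion sheaf. Suppose that
\[
  \Hom(G,T),\quad\Hom(G,T\otimes K),\quad
  \Hom(T,G'),\quad\Hom(T\otimes K^{-1},G')
\]
all vanish. Then $\Delta(G)\geq\Delta(G')$.
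\end{lemma}

\begin{proof}
By \eqref{eq:RR}, $\Delta(G)-\Delta(G')=-\chi(G,T)-\chi(T,G')$. The hypotheses and \eqref{eq:Serre} give
\[
  \chi(G,T)\leq\hom(T\otimes K^{-1},G)=\hom(T\otimes K^{-1},T)=\ext^2(T,T).
\]
They also give $\Ext^2(T,G)=0$ and $\Ext^2(T,G')=0$. So $\Ext^1(T,G')$ surjects onto $\Ext^2(T,T)$, and $-\chi(T,G')=\ext^1(T,G')\geq\ext^2(T,T)$.
\end{proof}

\subsection{Induction towards large volume}

We follow the induction scheme of \cite[Section~7.3]{BMT}.

\begin{proof}[Proof of Theorem~\ref{thm:bogomolov}]
By openness of stability, we may assume that $B$ and $\omega$ are rational. We prove the statement for all $\sigma_t$ at once, by induction on $\omega\cdot\ch_1^B(G)$, which takes positive values in a discrete subgroup of $\R$. Let $G$ be $\sigma_t$-stable. If $G$ is a sheaf supported on negative curves, then it is negative or has $\Delta(G)\geq0$, and we are done. We exclude this case.

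Suppose first that $G$ is $\sigma_{t'}$-stable for all $t'\geq t$. By (S3), $p(G)q(G)=0$, and (S2) gives $\Delta(G)\geq0$ unless $G$ is a torsion sheaf. In that case $G$ is pure of dimension one. Let $T\subsetneq G$ be its largest subsheaf supported on negative curves, and put $G'=G/T$. Then $c_1(G')$ is nef, so $\Delta(G')\geq0$. The last two groups in Lemma~\ref{lem:mukai} vanish by maximality of $T$. For the first two, use the functional attached to the $\sigma_t$-argument of $G$. If $M\in\{\cO_X,K\}$, the image $I$ of a non-zero map $G\to T\otimes M$ would satisfy
\[
  0\leq\Lambda(I)\leq\Lambda(I\otimes M^{-1})<0.
\]
Hence $\Delta(G)\geq\Delta(G')\geq0$.

Otherwise, let $t'>t$ be the first parameter at which $G$ is not stable. Then $G$ is $\sigma_{t'}$-semistable, and the induction hypothesis applies to its stable factors. Form $\cP_0\subset\cP$ for $\sigma_{t'}$ and the argument of $G$. Let $T\subsetneq G$ be the largest subobject in $\cP_0$, and put $G'=G/T$. No object of $\cP_0$ has a non-zero map to $G'$.

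Choose $D$ such that $T$ is an $\cO_D$-module. We claim that $\Hom(G,T\otimes N)=0$ for $N\in\Pic^0(D)$. By Lemma~\ref{lem:rigid}, the image $I$ in $\cP$ of a non-zero map lies in $\cP_0$ and is a subsheaf of $T\otimes N$. Then $I\otimes N^{-1}\subset T$ is a non-zero proper subobject of $G$ with the same numerical class as the quotient $I$. This contradicts $\sigma_t$-stability.

By \eqref{eq:injections} and Lemma~\ref{lem:rigid}, the hypotheses of Lemma~\ref{lem:mukai} now hold. Together with Proposition~\ref{prop:JH}, applied to $G'$, it gives
\[
  \Delta(G)\geq\Delta(G')\geq4t'^2\omega^2p(G)q(G)\geq4t^2\omega^2p(G)q(G).\qedhere
\]
\end{proof}

\section{The unshifted and shifted chambers}\label{sec:chambers}

We return to an arbitrary surface.

\begin{proposition}\label{prop:at-wall}
Let $V$ be $\mu_\omega$-stable of rank $r$ with $s(V)>0$. Suppose that $V$ is $\sigma_{B,\omega}$-semistable, and let $E$ be a weak destabilizer of excess $f$. Then
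\[
  4\omega^2f(f+r)\leq\Delta(V)+r^2\nu(X).
\]
If $X$ satisfies \eqref{eq:K}, then \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
Take $\theta=\arg Z(V)$. Both $E$ and $Q=V/E$ are semistable of argument $\theta$.

Assume \eqref{eq:K}. The sheaf $V$ has no torsion subobject, so Theorem~\ref{thm:bogomolov} and Proposition~\ref{prop:JH} give $\Delta(V)\geq4\omega^2pq$. Here $p=q+r$ and $q\geq\rk H^{-1}(Q)=f$. This proves \eqref{eq:main}.

In general, put $\Gamma=c(V)/r$. Lemma~\ref{lem:image}, together with Lemma~\ref{lem:cohomology}(a) for $Q$, gives
\[
  r\Gamma=x+D,\qquad x\in\cH\bigl((r+2f)a\bigr),
\]
where $D$ is the effective divisor of the torsion subsheaf of $H^0(Q)$. So $\Gamma$ is big. Let $\Gamma=M+\sum m_iC_i$ be its Zariski decomposition \cite[Section~4]{Bou}. Thus $M$ is nef with $M^2>0$, the $m_i$ are positive, $M\cdot C_i=0$, and the $C_i$ have negative definite intersection matrix. From $rM^2=M\cdot r\Gamma\geq M\cdot x$ and \eqref{eq:reverse} we get
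\[
  r^2M^2\geq(r+2f)^2a^2.
\]

Round the $m_i$ independently at random to adjacent integers $k_i$, with mean $m_i$. Each variance is at most $1/4$, so the expected square of $\sum(m_i-k_i)C_i$ is at least $-\nu(X)$. Hence some effective divisor $C=\sum k_iC_i$ satisfies
\[
  (\Gamma-C)^2\geq M^2-\nu(X).
\]
We claim that $\Gamma^2\geq(\Gamma-C)^2$. Suppose not. By \eqref{eq:Delta} and (S2), $(\Gamma-C)^2>\Gamma^2\geq a^2$. Since $M\cdot(\Gamma-C)>0$, we have $\Gamma-C\in\cH(a)$. Then \eqref{eq:time} shows that $V(-C)\in\cT$. This is a subobject of $V$ with
\[
  \Lambda(V(-C))=\tfrac r2\bigl((\Gamma-C)^2-\Gamma^2\bigr)>0,
\]
contrary to semistability. Therefore
\[
  \Delta(V)=r^2(\Gamma^2-a^2)\geq4a^2f(f+r)-r^2\nu(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $s(V)>0$ and $V$ is not stable. Take $t_0\geq1$ from Lemma~\ref{lem:wall}. For $\sigma_{t_0}$ there is a weak destabilizer $E$ whose excess satisfies the asserted bound, with $t_0^2\omega^2\geq\omega^2$ in place of $\omega^2$. This follows from Proposition~\ref{prop:rank-one} if $r=1$, from Theorem~\ref{thm:explicit} if $\Delta(V)=0$, and from Proposition~\ref{prop:at-wall} in the other cases. By Lemma~\ref{lem:monotone}, $E$ is a weak destabilizer for $\sigma_1$. If $V$ is not $\sigma_1$-semistable, then $t_0>1$ and $E$ is strict. This proves (a).

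For (b), let $\DD=\mathbf R\mathcal{H}om(-,\cO_X)[1]$. We have
\[
  Z_{B,\omega}(\DD G)=-\overline{Z_{-B,\omega}(G)}.
\]
By the duality theorem of \cite{Mar}, twisted by $K_X^{-1}$, the functor $\DD$ exchanges the $\sigma_{-B,\omega}$-(semi)stable objects of the heart of argument $\theta\in(0,\pi)$ with the $\sigma_{B,\omega}$-(semi)stable objects of the heart of argument $\pi-\theta$. The statement for real classes follows from that for rational classes by (S1) and Jordan--H\"older filtrations.

If $V[1]=\DD(V^\vee)$ fails to be stable, respectively semistable, then so does $V^\vee$ for $\sigma_{-B,\omega}$. The proof of (a) gives a destabilizing sequence
\[
  0\longrightarrow E\longrightarrow V^\vee\longrightarrow Q\longrightarrow0
\]
whose terms are $\sigma_{-B,t_0\omega}$-semistable of the same argument. Its dual is an exact sequence
\[
  0\longrightarrow\DD Q\longrightarrow V[1]\longrightarrow\DD E\longrightarrow0
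\]
in $\cA_{B,t_0\omega}=\cA_{B,\omega}$. By the identity of central charges, $\DD Q$ is a weak, respectively strict, destabilizer for $\sigma_{B,\omega}$. Its excess is $\rk H^0(\DD Q)=\rk H^{-1}(Q)$, which is the excess of $E$, and $\Delta(V^\vee)=\Delta(V)$. If $\Delta(V)=0$, Theorem~\ref{thm:explicit} lets us take $Q=V^\vee|_C$ with $C^2<0$. Then $\DD Q\cong V(C)|_C$.
\end{proof}

\section{Numerical criteria and sharpness}\label{sec:consequences}

\subsection{Explicit inequalities}

\begin{proof}[Proof of Corollary~\ref{cor:numerical}]
Take $\theta=\arg Z(V)$, and put $n=0$ in case (a). Then
\[
  \cot\theta=\frac{\omega^2-\alpha^2+2n}{2s},\qquad
  \Gamma=\alpha+\omega\cot\theta,\qquad\Gamma^2=a^2+2n.
\]
In case (a), equation \eqref{eq:Lambda-flat} gives $-2s\Lambda(V_C)=r\Theta_C$. In case (b), equation \eqref{eq:LambdaVC} gives
\[
  -2s\Lambda(V_C)=\Theta_C+2n\,\omega\cdot C-2s\,\ell(W\cap C).
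\]
Now apply Theorem~\ref{thm:explicit}. For the assertion about all $W$, note that $\ell(W\cap C)\leq n$, with equality when $W\subset C$.
\end{proof}

\subsection{The bound is attained}

\begin{proposition}\label{prop:sharp}
Let $r,f\geq1$, and let $X=\Sigma\times\PP^1$, where $\Sigma$ is a curve of genus $g\geq2$. There are $B,\omega$ and a $\mu_\omega$-stable sheaf $V\in\cA_{B,\omega}$ of rank $r$ with exactly one weak destabilizer. Its excess is $f$, and $\Delta(V)=4\omega^2f(f+r)$.
\end{proposition}

\begin{proof}
We first find an exact sequence of stable bundles on $\Sigma$,
\[
  0\longrightarrow F_0\longrightarrow E_0\longrightarrow V_0\longrightarrow0,
\]
of ranks $f$, $f+r$ and $r$, with $\mu(E_0)-\mu(F_0)>2g-1$. Start with a stable $E_0$ and any subbundle $F_0$ of rank $f$ and very negative degree. Since $E_0$ is simple, $\Hom(V_0,F_0)=0$. So the extension deforms along every small deformation of $F_0$ and $V_0$. Both deform to stable bundles \cite[Proposition~2.6]{NR}, and the middle term remains stable. The bundle $F_0^\vee\otimes E_0$ is then semistable of slope greater than $2g-1$, and hence globally generated.

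On $X$, put $F=F_0\boxtimes\cO(-r)$ and $E=E_0\boxtimes\cO$. A general map $F\to E$ drops rank only in codimension at least $r+1\geq2$, so its cokernel $V$ is torsion-free. The sections of $F^\vee\otimes E$ restrict surjectively to the fibres of both projections. Hence $V$ is stable on a general $\Sigma\times\{y\}$. On a general $\{x\}\times\PP^1$, it is the cokernel of a general map $\cO(-r)^{\oplus f}\to\cO^{\oplus(f+r)}$, which is $\cO(f)^{\oplus r}$. Every ample class is a positive combination of the two fibre classes, so $V$ is slope-stable for every polarization. The same holds for $E$ and $F$, and both have discriminant zero.

Define $B$ and the ample class $\omega$ by
\[
  B+\omega=\frac{c_1(E)}{f+r},\qquad B-\omega=\frac{c_1(F)}f.
\]
Then $\ch^B(E)=(f+r)e^\omega$ and $\ch^B(F)=fe^{-\omega}$. So $E$ and $F[1]$ lie in $\cA_{B,\omega}$ and have argument $\pi/2$. The surface has no negative curves, so both are stable by Theorems~\ref{thm:explicit} and \ref{thm:main}(b). The sequence
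\[
  0\longrightarrow E\longrightarrow V\longrightarrow F[1]\longrightarrow0
\]
does not split, since $V$ is a sheaf. Thus $V$ is semistable, and $E$ is its only weak destabilizer. The excess of $E$ is $f$, and
\[
  \Delta(V)=(r+2f)^2\omega^2-r^2\omega^2=4\omega^2f(f+r).\qedhere
\]
\end{proof}

\end{document}
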